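\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\tup}[1]{\vec{#1}}
\newcommand{\rest}{{\restriction}}

\title{Preservation theorems for inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
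A preservation theorem describes, by their syntactic form, the first-order sentences that survive a given construction.
For direct limits, such a theorem has been available since 1960.
In this paper, we settle the corresponding problem for inverse limits in three versions.
For arbitrary inverse systems, we give an explicit normal form, called an anchored sentence.
For inverse sequences of surjections, no effective normal form exists: the preserved sentences are at least as complex as true second-order arithmetic, and one sentence is preserved exactly when the continuum hypothesis fails.
Finally, for surjective systems over arbitrary directed sets, we give a complete proof system for preservation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Birkhoff's variety theorem relates the closure properties of a class of algebras to the shape of its axioms.
The \emph{preservation problem}, surveyed by Lyndon \cite{Lyn59}, asks for a similar result for each of the standard constructions on first-order structures.
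Substructures correspond to universal sentences, homomorphic images to positive sentences, and unions of chains to $\forall\exists$-sentences (see \cite{CK90}).
For direct limits, the answer is due to Keisler:
\begin{theorem}[\cite{Kei60}]\label{thm:keisler}
The models of a first-order theory are closed under direct limits if and only if the theory can be axiomatized by sentences
$\forall\tup{x}\,\exists\tup{y}\,(\varphi(\tup{x})\to\psi(\tup{x},\tup{y}))$
in which $\varphi$ and $\psi$ are positive and quantifier-free.
\end{theorem}

Several kinds of categorical limits have also been treated.
Rabin \cite{Rab62} studied closure under intersections, and Park \cite{Par64} and Vaught \cite{Vau66} studied closure under descending intersections.
Volger \cite{Vol79} characterized the theories closed under all limits, and H\'ebert characterized those closed under connected limits \cite{Heb91} and under pullbacks \cite{Heb97}.
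Related questions appear in \cite{Ric71,Flu75}.
These characterizations typically impose a provability condition on the theory as a whole, and H\'ebert showed that closure under connected limits cannot be described axiom by axiom.

Inverse limits are missing from this list, and we know of no earlier syntactic characterization for them.
The results on other limits do not supply one; for example, algebraically closed fields are closed under inverse limits but not under equalizers.
The difficulty is that witnesses for an existential quantifier, chosen at each stage, need not be compatible with the bonding maps.
It is natural to guess that one should require each axiom to have boundedly many witnesses.
This is sufficient, but it is not necessary (Example~\ref{eg:PQ}).

We aim to determine exactly which sentences are preserved.
To this end, we introduce \emph{anchors}.
An anchor is a universal sentence saying that, whenever witnesses are chosen according to a certain finite pattern, some witness is reached twice, once from the early choices and once from the late ones.
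An \emph{anchored theory} consists of axioms as in Theorem~\ref{thm:keisler} together with an anchor for each of them.
Our first main result says that a theory is closed under inverse limits if and only if it is equivalent to an anchored theory (Theorem~\ref{thm:main}).
Being anchored is a matter of shape alone and involves no provability condition.
Hence, for single sentences, this is a preservation theorem in the strict classical sense.

Inverse systems are often required to have surjective bonding maps, and this changes the problem completely.
For surjective \emph{sequences}, we show that deciding preservation is equivalent to deciding validity in the logic that quantifies over $\omega$-sequences of elements (Theorem~\ref{thm:sequences}).
In particular, no recursively enumerable class of sentences can serve as a normal form.
For surjective systems over \emph{arbitrary} directed sets, the problem becomes effective again: a sentence is preserved if and only if its preservation is provable from an explicit first-order theory of inverse systems (Theorem~\ref{thm:directed}).

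\medskip
\paragraph{\textbf{Outline}}
Section~\ref{sec:anchor} defines anchored theories and illustrates them.
Section~\ref{sec:main} proves the preservation theorem for arbitrary inverse limits.
Sections~\ref{sec:seq} and~\ref{sec:dir} deal with surjective sequences and surjective directed systems, respectively.
Appendix~\ref{app} contains a model construction needed in Section~\ref{sec:dir}.

\medskip
\paragraph{\textbf{Summary}}
The three answers are the following.
\begin{itemize}
\item A sentence is preserved under inverse limits if and only if it is equivalent to an anchored sentence (Corollary~\ref{cor:sentence}).
\item The set of sentences preserved under limits of surjective sequences is not definable in second-order arithmetic (Corollary~\ref{cor:no}).
\item The set of sentences preserved under limits of surjective directed systems is recursively enumerable, and only systems indexed by $\omega_1$ need to be tested (Theorem~\ref{thm:directed}).
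\end{itemize}

\begin{remark}
Section~\ref{sec:main} combines classical tools: Herbrand-style compactness, iterated ultrapowers, and the diagram argument behind Theorem~\ref{thm:keisler}.
The fact that closure under inverse limits implies closure under direct limits parallels Park's theorem that closure under descending intersections implies closure under unions of chains.
We have not been able to consult all of the older literature, notably \cite{Flu75}, and parts of the purely semantic equivalences in Theorem~\ref{thm:main} may have been observed before.
The method of Appendix~\ref{app} is due to Rubin, Shelah and Schmerl; see \cite{She78} and the appendix of \cite{Ena24}.
\end{remark}

\section{Anchored theories}\label{sec:anchor}
We now introduce the normal form.
Signatures are single-sorted and finitary, and they may contain both function and relation symbols.
As usual in model theory, structures are nonempty.
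Homomorphisms preserve atomic formulas, including equations, and embeddings also reflect them.

\subsection{Coherent axioms and anchors}
\begin{definition}\quad
\begin{enumerate}
\item An \emph{inverse system} over a nonempty directed poset $I$ consists of structures $A_i$ $(i\in I)$ and homomorphisms $\pi_{ij}\colon A_j\to A_i$ $(i\le j)$ with $\pi_{ii}=\mathrm{id}$ and $\pi_{ij}\pi_{jk}=\pi_{ik}$.
It is \emph{surjective} if every $\pi_{ij}$ is surjective, and it is an \emph{inverse sequence} if $I=\bN$.
\item A \emph{thread} is an element $(a_i)_i\in\prod_iA_i$ with $\pi_{ij}(a_j)=a_i$ for all $i\le j$.
If there is a thread, the substructure of the product formed by the threads is the \emph{limit} of the system.
\item A \emph{descending intersection} is a nonempty intersection of a sequence $A_0\supseteq A_1\supseteq\cdots$ of substructures.
\item A class is \emph{closed} under one of these constructions if it contains every structure so obtained from its members.
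A sentence is \emph{preserved} if its class of models is closed.
\end{enumerate}
\end{definition}

Thus systems without threads impose no condition.
Restricting a system to a cofinal subset of $I$ does not change its limit.

\begin{definition}
A \emph{coherent axiom} is a sentence
\[
\gamma=\forall\tup{x}\,\exists\tup{y}\,\bigl(\varphi(\tup{x})\to\psi(\tup{x},\tup{y})\bigr),
\]
where $\varphi$ and $\psi$ are built from atomic formulas, $\top$ and $\bot$ by $\wedge$ and $\vee$.
The tuple $\tup{x}$ is required to be nonempty, while $\tup{y}$ may be empty.
We write $\theta_\gamma(\tup{x},\tup{y})$ for the matrix $\varphi\to\psi$.
\end{definition}

\begin{definition}\label{def:anchor}
Let $\Gamma$ be a set of coherent axioms and let $\gamma\in\Gamma$.
\begin{enumerate}
\item An \emph{anchor for $\gamma$ over $\Gamma$} is a universal sentence
\begin{equation}\label{eq:anchor}
\forall\tup{x}\,\forall\tup{z}_1\cdots\forall\tup{z}_n\,
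\Bigl(\ \bigwedge_{e=1}^{n}\theta_{\delta_e}(\tup{t}_e,\tup{z}_e)\ \to
\bigvee_{(\tup{s},\tup{s}\,')\in\Pi}\bigl(\tup{s}=\tup{s}\,'\wedge\theta_\gamma(\tup{x},\tup{s})\bigr)\Bigr)
\end{equation}
of the following kind.
Here $n\ge0$, the quantified variables are distinct, $\delta_e\in\Gamma$, and $\tup{t}_e$ is a tuple of terms in $\tup{x},\tup{z}_1,\dots,\tup{z}_{e-1}$.
The set $\Pi$ is a finite set of pairs of tuples of terms.
We require that there be nonempty finite intervals $J_1,\dots,J_n\subseteq\bN$ such that:
\begin{itemize}
\item[(A1)] if a variable of $\tup{z}_d$ occurs in $\tup{t}_e$, then $J_d\subseteq J_e$;
\item[(A2)] each $(\tup{s},\tup{s}\,')\in\Pi$ has a \emph{cut}, i.e., a number $m\in\bN$ such that $J_e\subseteq[0,m)$ whenever a variable of $\tup{z}_e$ occurs in $\tup{s}$, and $J_e\subseteq[m,\infty)$ whenever a variable of $\tup{z}_e$ occurs in $\tup{s}\,'$.
\end{itemize}
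\item An \emph{anchored theory} is a theory $\Gamma\cup\{\tau_\gamma\}_{\gamma\in\Gamma}$, where $\Gamma$ is a set of coherent axioms and each $\tau_\gamma$ is an anchor for $\gamma$ over $\Gamma$.
\item An \emph{anchored sentence} is the conjunction of an anchored theory with $\Gamma$ finite.
\end{enumerate}
\end{definition}

The premise of \eqref{eq:anchor} describes $n$ successive choices of witnesses, and $J_e$ is the span of time on which the $e$-th choice depends.
Only the relative order of the endpoints of the intervals matters, so they can be taken below $2n$.
Hence it is decidable whether a given sentence is anchored.

\subsection{Examples of anchored theories}
A coherent axiom with $\tup{y}$ empty is, up to equivalence, its own anchor: take $n=0$ and let $\Pi$ consist of the pair of empty tuples.

\begin{example}[Algebraically closed fields]
Consider the axiom
\[
\forall\tup{x}\,\exists y\,(y^k+x_1y^{k-1}+\dots+x_k=0).
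\]
Choose $k+1$ roots $z_1,\dots,z_{k+1}$, put $J_e=\{e\}$, and let $\Pi=\{(z_d,z_e)\mid d<e\}$.
The resulting anchor says that two of the chosen roots coincide.
For the axiom $\forall x\,\exists y\,(x=0\vee xy=1)$, choose two witnesses and let $\Pi=\{(z_1,z_2),(0,0)\}$.
The remaining field axioms need no witnesses.
Thus the theory of algebraically closed fields is equivalent to an anchored theory.
\end{example}

\begin{example}[Unbounded sets of witnesses]\label{eg:PQ}
Let $P$ and $Q$ be unary predicates, and let $\sigma$ say that at least one of them has exactly one element.
In any inverse system of models, one of the two alternatives holds cofinally; hence $\sigma$ is preserved.
It is equivalent to the conjunction of
\begin{align*}
\gamma_0&=\forall x\,\exists y\,(Py\vee Qy),\\
\gamma_1&=\forall x_1x_2\,\exists y\,(Px_1\wedge Px_2\to x_1=x_2\vee Qy),\\
\gamma_2&=\forall x_1x_2\,\exists y\,(Qx_1\wedge Qx_2\to x_1=x_2\vee Py),\\
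\gamma_3&=\forall x_1\cdots x_4\,(Px_1\wedge Px_2\wedge Qx_3\wedge Qx_4\to x_1=x_2\vee x_3=x_4).
\end{align*}
To anchor $\gamma_0$, choose witnesses $z_1,\dots,z_7$ for $\gamma_0$, with intervals $\{1\},\dots,\{7\}$.
For $d<e$, choose witnesses $u_{de}$ for $\gamma_1$ and $v_{de}$ for $\gamma_2$ at $(z_d,z_e)$, with interval $[d,e]$.
Let $\Pi$ consist of the pairs $(z_d,z_e)$ for $d<e$, and the pairs $(u_{de},u_{d'e'})$ and $(v_{de},v_{d'e'})$ for $e<d'$.
This anchor follows from $\sigma$.
Indeed, four of the $z_e$ lie in the same predicate, say $P$.
If they are distinct, then $Q$ is a singleton, and the $u$ chosen for the first two equals the $u$ chosen for the last two.

On the other hand, $\sigma$ cannot be axiomatized by coherent axioms that, in models of $\sigma$, have only finitely many witnesses whenever their premise holds.
Suppose otherwise, and consider the model $\{a,b,c\}$ with $P=\{a\}$ and $Q=\{b\}$.
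Take an axiom whose premise holds at $(c,\dots,c)$, and a witness $\tup{y}$ for it.
We can enlarge $P$ to an infinite set and then permute it, so $a$ does not occur in $\tup{y}$.
The same applies to $b$.
Hence the substructure $\{c\}$ satisfies all the axioms, although it does not satisfy $\sigma$.
\end{example}

\section{The preservation theorem for inverse limits}\label{sec:main}
The goal of this section is Theorem~\ref{thm:main}.
We first match anchors with descending intersections, and then compare inverse limits with direct limits.

\subsection{Anchors and descending intersections}
\begin{proposition}\label{prop:sufficient}
The models of an anchored theory are closed under direct limits and descending intersections.
\end{proposition}
\begin{proof}
Let $\Gamma\cup\{\tau_\gamma\}_{\gamma\in\Gamma}$ be an anchored theory.
A tuple in a direct limit comes from some stage, and we can choose the stage so that finitely many given atomic formulas already have their final truth values there.
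Hence universal sentences are preserved.
So are coherent axioms, since their positive conclusions pass from that stage to the direct limit.

Now let $A_0\supseteq A_1\supseteq\cdots$ be models with nonempty intersection $B$.
The anchors hold in $B$ because they are universal.
Let $\gamma\in\Gamma$ and let $\tup{a}$ be a tuple in $B$.
Write $\tau_\gamma$ as in \eqref{eq:anchor}, fix its intervals and a cut for each pair in $\Pi$, and give $\tup{x}$ the value $\tup{a}$.
We will choose numbers $n_0\le n_1\le\cdots$ and give each $\tup{z}_e$ a value in $A_{n_{\min J_e}}$.

We proceed in rounds $m=0,1,\dots$.
At the beginning of round $m$, exactly the $\tup{z}_e$ with $J_e\subseteq[0,m)$ have values.
In particular, $\tup{s}$ has a value for every $(\tup{s},\tup{s}\,')\in\Pi$ with cut $m$.
As $\Pi$ is finite, we can choose $n_m$, at least as large as its predecessors, such that for each of these pairs
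\begin{equation}\label{eq:escape}
\text{if the value of $\tup{s}$ lies in $A_{n_m}$, then it lies in $B$.}
\end{equation}
Next, go through the indices $e$ with $\max J_e=m$ in increasing order, and put $k=\min J_e$.
By (A1), every variable of $\tup{t}_e$ already has a value, and this value lies in $A_{n_k}$.
Since $A_{n_k}\models\delta_e$, we can give $\tup{z}_e$ a value in $A_{n_k}$ that satisfies $\theta_{\delta_e}(\tup{t}_e,\tup{z}_e)$.

In the end, the premise of \eqref{eq:anchor} holds in $A_0$.
Hence, for some $(\tup{s},\tup{s}\,')\in\Pi$, both tuples have the same value $\tup{b}$, and $\theta_\gamma(\tup{a},\tup{b})$ holds.
Let $m$ be the cut of this pair.
By (A2), the value of $\tup{s}\,'$ lies in $A_{n_m}$.
By \eqref{eq:escape}, $\tup{b}$ lies in $B$.
Therefore $B\models\gamma$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\Gamma$ be a set of coherent axioms whose models are closed under descending intersections.
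Then every $\gamma\in\Gamma$ has an anchor over $\Gamma$ that is a consequence of $\Gamma$.
\end{proposition}
\begin{proof}
We add constants to the signature in $\omega$ stages.
We begin with a tuple $\tup{c}$ for the universal variables of $\gamma$.
Then, for each $\delta\in\Gamma$, each tuple $\tup{t}$ of closed terms for the universal variables of $\delta$, and each $q\in\bN$, we add a new tuple $\tup{c}_{\delta,\tup{t},q}$ for the existential variables of $\delta$.
We repeat this step for the new closed terms.

Each new constant receives a finite \emph{support} in $\bN$.
The constants of $\tup{c}$ have empty support, and those of $\tup{c}_{\delta,\tup{t},q}$ have support $\{q\}\cup\supp(\tup{t})$.
Here the support of a tuple of closed terms is the union of the supports of the new constants occurring in it.
Let $\Delta$ consist of $\Gamma$ and the following sentences:
\begin{itemize}
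\item $\theta_\delta(\tup{t},\tup{c}_{\delta,\tup{t},q})$ for all $\delta,\tup{t},q$;
\item $\neg(\tup{s}=\tup{s}\,'\wedge\theta_\gamma(\tup{c},\tup{s}))$ whenever $\supp(\tup{s})\subseteq[0,m)$ and $\supp(\tup{s}\,')\subseteq[m,\infty)$ for some $m$.
\end{itemize}

Suppose that $\Delta$ has a model.
Let $B_m$ be the set of values of the closed terms with support contained in $[m,\infty)$.
It is a substructure for the original signature, and it satisfies $\Gamma$, as we see by taking $q=m$.
The $B_m$ descend, and their intersection $B$ contains $\tup{c}$.
By assumption, $\theta_\gamma(\tup{c},\tup{b})$ holds for some $\tup{b}$ in $B$.
Write $\tup{b}$ as the value of a tuple $\tup{s}$, and take $m$ with $\supp(\tup{s})\subseteq[0,m)$.
Since $\tup{b}$ lies in $B_m$, it is also the value of a tuple $\tup{s}\,'$ with support in $[m,\infty)$.
This contradicts $\Delta$.

By compactness, a finite part of $\Delta$ is inconsistent.
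List, in order of creation, the finitely many triples $(\delta_e,\tup{t}_e,q_e)$ that this part involves, together with all triples on which they depend.
Replace $\tup{c}$ by $\tup{x}$ and the constants of the $e$-th triple by $\tup{z}_e$.
Let $\Pi$ consist of the pairs $(\tup{s},\tup{s}\,')$ used in the finite part.
The inconsistency says that $\Gamma$ implies \eqref{eq:anchor}.
Conditions (A1) and (A2) hold if $J_e$ is the least interval containing $\{q_e\}\cup\supp(\tup{t}_e)$.
\end{proof}

\subsection{Inverse limits as descending intersections}
\begin{notation}
For an ultrafilter $U$, we write $(U\,i)\,\Phi(i)$ if $\{i\mid\Phi(i)\}\in U$.
If $U$ is an ultrafilter on $I$ and $w=\{q_1<\dots<q_k\}\subseteq\bQ$, then $U^w$ denotes the ultrafilter on $I^w$ given by
\[
(U^w\,\mathbf{j})\,\Phi(\mathbf{j})\iff(U\,j_{q_1})\cdots(U\,j_{q_k})\,\Phi(\mathbf{j}).
\]
For $u\subseteq w$, the projection $I^w\to I^u$ sends $U^w$ to $U^u$.
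We write $j_*$ for the first coordinate of a tuple $\mathbf{j}$.
\end{notation}

\begin{proposition}\label{prop:intersection}
The limit $L$ of an inverse system $(A_i)_{i\in I}$ is isomorphic to a descending intersection of direct limits of ultraproducts of the $A_i$.
\end{proposition}
\begin{proof}
Choose an ultrafilter $U$ on $I$ that contains $\{j\mid j\ge i\}$ for every $i$.
Its members are cofinal in $I$, and $U^w$-almost all tuples are weakly increasing.
For a finite nonempty $w\subseteq\bQ$, put
\[
A(w)=\prod_{\mathbf{j}\in I^w}A_{j_*}\Big/U^w.
\]
For $u\subseteq w$, we have a homomorphism $A(u)\to A(w)$ sending the class of $f$ to the class of
\[
\mathbf{j}\longmapsto\pi_{j_{\min w},\,j_{\min u}}\bigl(f(\mathbf{j}\rest u)\bigr).
\]
These homomorphisms are compatible with composition.
For $m\in\bN$, let $B_m$ be the direct limit of the $A(w)$ with $w\subseteq\bQ_{>m}$.

Let $u\subseteq\bQ_{>m}$, let $\tup{f}$ represent a tuple in $A(u)$, and let $\alpha$ be an atomic formula.
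We claim that $\alpha$ holds of the image of $\tup{f}$ in $B_m$ if and only if
\begin{equation}\label{eq:atomic}
(U\,i)\,(U^u\,\mathbf{j})\quad A_i\models\alpha\bigl(\pi_{ij_*}\tup{f}(\mathbf{j})\bigr).
\end{equation}
Indeed, the sets $w\supseteq u$ with $\min w<\min u$ are cofinal among the finite subsets of $\bQ_{>m}$.
For such $w$, the truth of $\alpha$ in $A(w)$ depends only on the coordinates in $\{\min w\}\cup u$, and it is expressed by \eqref{eq:atomic}.

Condition \eqref{eq:atomic} does not mention $m$.
Hence the canonical maps $B_{m+1}\to B_m$ are embeddings, and we regard them as inclusions.
A thread $a$ defines compatible elements $\mathbf{j}\mapsto a_{j_*}$ of all the $A(w)$, which gives a homomorphism $L\to\bigcap_mB_m$.
For a tuple of threads, \eqref{eq:atomic} says that $\alpha$ holds at $U$-almost all indices.
It then holds at cofinally many indices, hence at all of them.
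So this homomorphism is an embedding.

To see that it is onto, let $b\in\bigcap_mB_m$.
Represent $b$ by $f$ in some $A(u)$, and take $m>\max u$.
Represent $b$ also by $g$ in some $A(v)$ with $v\subseteq\bQ_{>m}$.
Applying \eqref{eq:atomic} to the set $u\cup v$ and the equality of these two elements, we get
\[
(U\,i)\,(U^u\,\mathbf{j})\,(U^v\,\mathbf{k})\quad\pi_{ij_*}f(\mathbf{j})=\pi_{ik_*}g(\mathbf{k}).
\]
For each $i$ in a set $X\in U$, we may therefore fix one suitable $\mathbf{j}$ and obtain $a_i\in A_i$ with
\begin{equation}\label{eq:constant}
(U^v\,\mathbf{k})\quad\pi_{ik_*}g(\mathbf{k})=a_i.
\end{equation}
If $i\le i'$ are in $X$, a tuple $\mathbf{k}$ that works for both shows that $\pi_{ii'}(a_{i'})=a_i$.
Since $X$ is cofinal, $(a_i)_{i\in X}$ extends to a thread $a$.
By \eqref{eq:atomic} and \eqref{eq:constant}, $b$ is the image of $a$.
\end{proof}

\subsection{From inverse sequences to coherent axioms}
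\begin{lemma}\label{lem:pure}
Let $u\colon C\to A$ be a homomorphism that reflects all positive existential formulas.
Then $C$ is isomorphic to the limit of an inverse sequence of copies of one elementary extension of $A$.
\end{lemma}
\begin{proof}
Let $K$ be the set of finite sets of atomic sentences, with parameters from $A$, that are true in $A$.
By assumption, $u$ is injective, and for each $k\in K$ there is a map $v_k\colon A\to C$ that satisfies $v_ku=\mathrm{id}$ and preserves the sentences in $k$.
Choose an ultrafilter $U$ on $K$ containing all sets $\{k'\mid k'\supseteq k\}$.
Let $F$ be the ultrapower functor $M\mapsto M^K/U$, and let $d_M\colon M\to FM$ be the diagonal.
The maps $v_k$ define a homomorphism $v\colon A\to FC$ with $vu=d_C$.

Let $WM$ be the direct limit of $M\to FM\to F^2M\to\cdots$ along the maps $d_{F^nM}$.
Then $W$ is a functor, $WM$ is an elementary extension of $M$, and $WFM$ is canonically isomorphic to $WM$.
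We obtain homomorphisms
\[
Wu\colon WC\to WA,\qquad Wv\colon WA\to WC,
\]
whose composite $s\colon WC\to WC$ is induced by the embeddings $F^n(d_C)\colon F^nC\to F^{n+1}C$.

Represent the elements of $F^nC$ by functions $f(k_1,\dots,k_n)$ with values in $C$, modulo the quantifier $(U\,k_n)\cdots(U\,k_1)$.
The map $d_{F^nC}$ adds a dummy last variable, whereas $s$ adds a dummy first variable.
Thus $s$ is an embedding that fixes $C$ pointwise.
If the class of $f(k_1,\dots,k_n)$ is in the image of $s^n$, then for some $m$ and $g$,
\[
(U\,k_{n+m})\cdots(U\,k_1)\quad f(k_1,\dots,k_n)=g(k_{n+1},\dots,k_{n+m}).
\]
Fixing suitable values of $k_{n+1},\dots,k_{n+m}$, we see that $f$ is almost everywhere constant.
Hence $\bigcap_ns^n(WC)=C$.

Now consider the inverse sequence
\[
WC\xleftarrow{\ Wv\ }WA\xleftarrow{\ Wu\ }WC\xleftarrow{\ Wv\ }WA\xleftarrow{\ Wu\ }\cdots.
\]
Computed along the copies of $WC$, its limit is isomorphic to $\bigcap_ns^n(WC)=C$.
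The copies of $WA$ are cofinal, so they have the same limit.
\end{proof}

\begin{proposition}\label{prop:coherent}
If the models of a theory $\bT$ are closed under limits of inverse sequences, then $\bT$ is equivalent to the set of coherent axioms that it implies.
\end{proposition}
\begin{proof}
Let $C$ satisfy the coherent consequences of $\bT$, and name its elements by constants.
Add to $\bT$ the atomic sentences true in $C$ and the negations of the positive existential sentences false in $C$.
Suppose that the result is inconsistent.
By compactness, $\bT$ then implies a coherent axiom $\forall\tup{x}\,\exists\tup{y}\,(\varphi\to\psi)$ for which some $\tup{c}$ satisfies $C\models\varphi(\tup{c})\wedge\neg\exists\tup{y}\,\psi(\tup{c},\tup{y})$.
This is impossible.
Hence there is a homomorphism from $C$ to a model of $\bT$ that reflects positive existential formulas.
By Lemma~\ref{lem:pure}, $C\models\bT$.
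\end{proof}

\subsection{The characterization}
\begin{theorem}[Preservation theorem for inverse limits]\label{thm:main}
For a first-order theory $\bT$ over any signature, the following are equivalent:
\begin{enumerate}
\item $\Mod\bT$ is closed under inverse limits.
\item $\Mod\bT$ is closed under limits of inverse sequences.
\item $\Mod\bT$ is closed under direct limits and descending intersections.
\item $\bT$ is equivalent to an anchored theory.
\end{enumerate}
If $\bT$ is finite, the anchored theory can be chosen finite.
\end{theorem}
\begin{proof}
{[(i)$\implies$(ii)]}
This is immediate.

{[(ii)$\implies$(iv)]}
By Proposition~\ref{prop:coherent}, $\bT$ is equivalent to a set $\Gamma$ of coherent axioms.
If $\bT$ is finite, compactness lets us take $\Gamma$ finite.
A descending intersection is the limit of an inverse sequence of inclusions.
So Proposition~\ref{prop:necessary} gives, for each $\gamma\in\Gamma$, an anchor $\tau_\gamma$ over $\Gamma$ that follows from $\Gamma$.
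Then $\bT$ is equivalent to $\Gamma\cup\{\tau_\gamma\}_{\gamma\in\Gamma}$.

{[(iv)$\implies$(iii)]}
This is Proposition~\ref{prop:sufficient}.

{[(iii)$\implies$(i)]}
Since $\Mod\bT$ is closed under ultraproducts, this follows from Proposition~\ref{prop:intersection}.
\end{proof}

\begin{corollary}\label{cor:sentence}
A first-order sentence is preserved under inverse limits if and only if it is logically equivalent to an anchored sentence.
\end{corollary}

\section{Surjective inverse sequences}\label{sec:seq}
Our next goal is to show that Corollary~\ref{cor:sentence} has no analogue for surjective sequences.
The limit of a surjective sequence has a completeness property, and we will use it to make a first-order sentence recognize the standard natural numbers.

\subsection{Function structures}
We fix a finite relational signature $\rho$ that contains a unary symbol $N$ and a binary symbol $<$.

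\begin{definition}
Let $X$ be a $\rho$-structure, $D\subseteq X$ a subset, and $S\subseteq X^D$ a nonempty set of functions.
The \emph{function structure} $(X,D,S)$ has universe $X\sqcup S$ and the following relations:
\begin{itemize}
\item unary predicates for $X$, for $S$, and for $X\setminus D$;
\item each relation of $\rho$, its complement in the appropriate power of $X$, and inequality on $X$;
\item the relation $E\subseteq S\times X\times X$ given by
\[
E(s,x,y)\iff x\notin D\ \text{ or }\ s(x)=y.
\]
\end{itemize}
We denote this finite relational signature by $\rho^+$.
\end{definition}

The structures isomorphic to function structures are the models of a single sentence $\beta$.
It says that $X$ and $S$ are nonempty and partition the universe, that the relations have the stated domains and complements, and that $E$ assigns distinct functions on $D$ to distinct elements of $S$ while holding identically off $D$.

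\begin{lemma}\label{lem:function}
Up to isomorphism, the surjective sequences of function structures are exactly the sequences $(X,D_n,S_n)_{n\in\bN}$ with
\[
D_n\subseteq D_{n+1},\qquad S_n=\{s\rest D_n\mid s\in S_{n+1}\},
\]
whose bonding maps are the identity on $X$ and restriction on functions.
The limit of such a sequence is the function structure $(X,D,S)$, where
\[
D=\bigcup_nD_n,\qquad S=\{s\in X^D\mid s\rest D_n\in S_n\text{ for all }n\}.
\]
\end{lemma}
\begin{proof}
Let $h\colon(X',D',S')\to(X,D,S)$ be a surjective homomorphism.
It maps $X'$ onto $X$ and $S'$ onto $S$.
It preserves inequality and the complements of the relations of $\rho$, so it is an isomorphism from $X'$ to $X$.
Identify these two structures.
Preservation of $X\setminus D'$ gives $D\subseteq D'$.
For $s\in S'$ and $x\in D$, preservation of $E(s,x,s(x))$ gives $h(s)(x)=s(x)$.
Conversely, every restriction map of this kind is a homomorphism.

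A thread is either an element of $X$ or a compatible sequence of functions, and such sequences exist by surjectivity.
A relation holds in the limit if and only if it holds at every stage.
This gives the stated description of the limit.
\end{proof}

\begin{definition}\quad
\begin{enumerate}
\item A $\rho$-structure $X$ is \emph{$\omega$-based} if $<$ orders $N$ in type $\omega$.
We then put $X^\sharp=(X,N,X^N)$.
\item A $\rho^+$-sentence is \emph{sequentially valid} if it holds in $X^\sharp$ for every $\omega$-based $X$.
\end{enumerate}
\end{definition}

Thus sequential validity is validity in the logic that has a standard copy of $\omega$ and quantifies over all $\omega$-sequences of elements.

\begin{definition}
Let $\kappa$ be a first-order sentence that expresses the following about a function structure $(X,D,S)$.
We write $\supp(s)=\{x\in N\mid s(x)\ne0\}$.
\begin{itemize}
\item[(K1)] $D=N$, and $<$ linearly orders $N$ with a least element $0$ and no greatest element.
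\item[(K2)] $S$ contains the constant function $0$ and is closed under changing the value at one argument.
\item[(K3)] If $s\in S$ and $\supp(s)\ne\varnothing$, then $\supp(s)$ has a least element.
If in addition it has no greatest element, then $S$ contains a strictly increasing function $N\to\supp(s)$.
\item[(K4)] If $s,e\in S$ and $e$ takes its values in $N$, then $s\circ e\in S$.
\end{itemize}
\end{definition}

Every $X^\sharp$ satisfies $\kappa$.
The sentence also has nonstandard models, but these can only arise as limits of surjective sequences in a trivial way:

\begin{lemma}\label{lem:standard}
In the notation of Lemma~\ref{lem:function}, suppose that the sets $D_n$ are not eventually constant and that the limit satisfies $\kappa$.
Then $X$ is $\omega$-based and the limit is $X^\sharp$.
\end{lemma}
\begin{proof}
Choose one point from each nonempty $D_{n+1}\setminus D_n$.
These points form an infinite set $Z\subseteq N$ that meets every $D_n$ in a finite set.

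We claim that every function $f\colon N\to X$ with support in $Z$ belongs to $S$.
On each $D_n$, the function $f$ agrees with a function of finite support, which lies in $S$ by (K2).
So $f\rest D_n\in S_n$ for all $n$, and the claim follows.

In particular, every subset of $Z$ is the support of a member of $S$.
By (K3), $Z$ is well-ordered.
Applying (K3) to the initial segment $Z_0\subseteq Z$ of type $\omega$, we get a strictly increasing $e\colon N\to Z_0$ in $S$.
Hence $N$ has type $\omega$.

Finally, let $f\colon N\to X$ be arbitrary.
Define $s$ by $s(e(x))=f(x)$, and by $s=0$ outside the range of $e$.
Then $s\in S$ by the claim, and $f=s\circ e\in S$ by (K4).
\end{proof}

\subsection{The complexity of preservation}
In the second part of the next theorem, signatures range over the finite subsets of a fixed recursive signature with infinitely many symbols of each arity.

\begin{theorem}[Preservation under surjective sequences]\label{thm:sequences}\quad
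\begin{enumerate}
\item A $\rho^+$-sentence $\chi$ is sequentially valid if and only if
\[
\chi^*=\beta\wedge(\kappa\to\chi)
\]
is preserved under limits of surjective sequences.
\item The set of sentences preserved under limits of surjective sequences is many-one equivalent to the set of sequentially valid sentences.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)
Suppose that $\chi$ is sequentially valid, and take a surjective sequence of models of $\chi^*$.
By Lemma~\ref{lem:function}, its limit satisfies $\beta$.
If the $D_n$ are eventually constant, the bonding maps are eventually isomorphisms, so the limit satisfies $\chi^*$.
Otherwise, Lemma~\ref{lem:standard} shows that the limit satisfies $\kappa\to\chi$.

Conversely, suppose that $\chi^*$ is preserved, and let $X$ be $\omega$-based.
Let $D_n$ consist of the first $n$ elements of $N$.
The structures $(X,D_n,X^{D_n})$ violate (K1), so they satisfy $\chi^*$.
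They form a surjective sequence with limit $X^\sharp$.
Thus $X^\sharp$ satisfies both $\chi^*$ and $\kappa$, and therefore $\chi$.

(ii)
One reduction is given by (i).
For the other, let $\sigma$ be a sentence.
A sequence of structures $A_n$ for its signature can be coded in an $\omega$-based structure $X$.
We use relations, each with an extra argument $n\in N$, for the universe of $A_n$, for its relations, for the graphs of its functions, and for the graph of $A_{n+1}\to A_n$.
A first-order sentence says that these relations code a surjective sequence of models of $\sigma$.
In $X^\sharp$, the threads form a definable subset of $X^N$, and the structure of the limit is definable on it.
So we can compute from $\sigma$ a sentence saying that, if a surjective sequence of models of $\sigma$ is coded, then its limit satisfies $\sigma$.
This sentence is sequentially valid exactly when $\sigma$ is preserved.
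\end{proof}

\begin{corollary}\label{cor:no}
Over a suitable finite relational signature, the complete theory of standard second-order arithmetic is many-one reducible to the set of sentences preserved under limits of surjective sequences.
Consequently, this set is not definable in second-order arithmetic, and it is not the closure under logical equivalence of any recursively enumerable set.
\end{corollary}
\begin{proof}
Add two ternary symbols to $\{N,<\}$.
Given a sentence $\vartheta$ of second-order arithmetic, let $\chi$ say the following:
if the new relations are the graphs of functions on $N$ that satisfy the recursion equations for addition and multiplication, then $\vartheta$ holds in $N$, with set variables ranging over the supports of members of $S$.
Then $\chi$ is sequentially valid if and only if $\vartheta$ is true, and Theorem~\ref{thm:sequences} applies.
The next assertion follows from Tarski's theorem on the undefinability of truth.
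The last one follows because logical equivalence is recursively enumerable.
\end{proof}

\begin{corollary}
There is a first-order sentence that is preserved under limits of surjective sequences if and only if the continuum hypothesis fails.
\end{corollary}
\begin{proof}
Add binary symbols $R$ and $\preceq$ to $\{N,<\}$.
Let $\chi$ be the conjunction of the following statements:
\begin{itemize}
\item the support of each $s\in S$ is $\{n\in N\mid R(x,n)\}$ for some $x\in X$;
\item $\preceq$ linearly orders $X$, and each set $\{y\mid y\preceq x\}$ is the range of some $s\in S$.
\end{itemize}
If $X^\sharp\models\chi$, then $2^{\aleph_0}\le|X|\le\aleph_1$.
Conversely, under the continuum hypothesis, there is such an $X$ with universe $\omega_1$.
By Theorem~\ref{thm:sequences}, the sentence $(\neg\chi)^*$ is as required.
\end{proof}

\section{Surjective inverse systems}\label{sec:dir}
Finally, we allow surjective systems over arbitrary directed sets.
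Their limits can have far fewer threads than the limits of sequences.
We will see that the only threads that must exist are the definable ones.

\subsection{The theory of inverse systems}
We fix a finite signature $\Sigma$.
``Definable'' will always mean definable with parameters.

\begin{definition}
The first-order theory $\Inv_\Sigma$ has three sorts $I$, $A$ and $L$.
Its language has a relation $\le$ on $I$ and a map $A\to I$, whose fibres are written $A_i$.
It has relations coding a $\Sigma$-structure on each $A_i$ and maps $\pi_{ij}$.
It also has the symbols of $\Sigma$ on $L$, and a map $L\times I\to A$ written $(\ell,i)\mapsto p_i(\ell)$.
We identify a thread with the set of its coordinates, which is a subset of $A$.
The axioms are as follows:
\begin{itemize}
\item[(I1)] $I$ is a nonempty directed poset, and $(A_i,\pi_{ij})$ is a surjective inverse system of $\Sigma$-structures.
\item[(I2)] $L$ is nonempty, the maps $p_i\colon L\to A_i$ are homomorphisms with $\pi_{ij}p_j=p_i$, and they jointly reflect equality and the relations of $\Sigma$.
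\item[(I3)] For each formula $\varphi(a,\tup{w})$ of the three-sorted language and all $\tup{w}$: if $\{a\mid\varphi(a,\tup{w})\}$ is a thread, then it equals $\{p_i(\ell)\mid i\in I\}$ for some $\ell\in L$.
\end{itemize}
A model is \emph{full} if every thread, definable or not, comes from an element of $L$.
For a $\Sigma$-sentence $\sigma$, we write $\sigma^i$ and $\sigma^L$ for its relativizations to $A_i$ and $L$.
\end{definition}

The theory $\Inv_\Sigma$ is recursively axiomatized.
Its full models are precisely the surjective systems that have a thread, together with their limits.

\subsection{Completeness}
\begin{theorem}[Preservation under surjective systems]\label{thm:directed}
For a $\Sigma$-sentence $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is preserved under limits of surjective inverse systems.
\item $\sigma$ is preserved under limits of surjective inverse systems indexed by $\omega_1$.
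\item $\Inv_\Sigma\vdash(\forall i\,\sigma^i)\to\sigma^L$.
\end{enumerate}
In particular, the set of these sentences is recursively enumerable.
\end{theorem}
\begin{proof}
{[(iii)$\implies$(i)]}
A surjective system together with its limit is a model of $\Inv_\Sigma$.

{[(i)$\implies$(ii)]}
This is immediate.

{[(ii)$\implies$(iii)]}
Otherwise, $\Inv_\Sigma$ has a countable model of $(\forall i\,\sigma^i)\wedge\neg\sigma^L$.
If $I$ had a greatest element $m$, every thread would be definable from its value at $m$.
Then $L\cong A_m$, which is impossible.
By Proposition~\ref{prop:full}, there is an elementarily equivalent full model in which $I$ has a cofinal chain of type $\omega_1$.
Restricting its system to that chain contradicts (ii).
\end{proof}

\begin{remark}
By Craig's padding argument \cite{Cra53}, the sentences in Theorem~\ref{thm:directed} are, up to equivalence, the members of a decidable set.
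This is less explicit than Definition~\ref{def:anchor}, and we do not claim a comparable normal form here.
If one also requires the projections from the limit to be surjective, the theorem and its proof remain valid after adding that axiom to $\Inv_\Sigma$.
\end{remark}

\begin{remark}
The three notions of preservation are related by strict implications:
\[
\text{all systems}\implies\text{surjective systems}\implies\text{surjective sequences}.
\]
The theory of dense strict linear orders without endpoints separates the first two.
Its surjective homomorphisms are isomorphisms, but the intervals $(-1/n,1/n)$ intersect in a single point.
The sentence $\exists x\,\neg Px$ separates the last two.
It is preserved by surjective sequences because their limit projections are onto.
On the other hand, take a surjective system of nonempty sets without threads \cite{Wat72}, and add to each set a new point, preserved by the bonding maps, as the only element of $P$.
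The limit is a single point in $P$.
\end{remark}

\appendix
\section{Models with only definable threads}\label{app}
We prove the result used in Theorem~\ref{thm:directed}.
Following the method of Rubin, Shelah and Schmerl \cite{She78,Ena24}, we first work under $\diamondsuit$ and then remove this hypothesis by absoluteness.
Besides the omitting types theorem \cite{CK90}, we use the following facts.
\begin{itemize}
\item[(F1)] Some forcing extension of the universe satisfies $\diamondsuit$; see \cite{Kun80}.
\item[(F2)] For a tree of size at most $\aleph_1$ with no uncountable chain, some ccc forcing adds a map from the tree to $\omega$ that is injective on chains \cite{BMR70}.
\item[(F3)] A countable theory in first-order logic with the quantifier ``there exist uncountably many'' has a model if and only if it is consistent in a fixed finitary calculus \cite{Kei70}.
Hence having a model is absolute between the universe and its forcing extensions.
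\end{itemize}

\subsection{The construction under diamond}
A pair $(Y,Y')$ of subsets of the sort $A$ is \emph{inseparable} in a model if no definable set contains $Y$ and is disjoint from $Y'$.

\begin{lemma}\label{lem:rubin}
Let $M$ be a countable model of $\Inv_\Sigma$, and let countably many inseparable pairs in $M$ be given.
Then $M$ has a countable elementary extension that contains an upper bound of $I^M$ and in which these pairs are still inseparable.
\end{lemma}
\begin{proof}
Let $T$ be the elementary diagram of $M$ together with the sentences $c\ge i$ $(i\in I^M)$, where $c$ is a new constant.
By directedness, $T$ is consistent, and $T\vdash\chi(c)$ if and only if $\chi(i)$ holds \emph{eventually}, i.e., $M\models\exists j\,\forall i\ge j\,\chi(i)$.
It suffices to omit, for each given pair $(Y,Y')$ and each formula $\varphi(a,\tup{w})$, the type
\[
\{\varphi(y,\tup{w})\mid y\in Y\}\cup\{\neg\varphi(y',\tup{w})\mid y'\in Y'\}.
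\]
Suppose that some $\vartheta(\tup{w},c)$ is consistent with $T$ and implies this type over $T$.
Consider the $M$-definable set
\[
H=\{a\mid\forall\tup{w}\,(\vartheta(\tup{w},i)\to\varphi(a,\tup{w}))\text{ holds eventually}\}.
\]
It contains $Y$.
If it contained some $y'\in Y'$, then $\neg\exists\tup{w}\,\vartheta(\tup{w},i)$ would hold eventually, contrary to the consistency of $\vartheta$.
So $H$ separates the pair, a contradiction.
The omitting types theorem now gives the extension.
\end{proof}

\begin{lemma}\label{lem:diamond}
Assume $\diamondsuit$.
Every countable model $M_0$ of $\Inv_\Sigma$ in which $I$ has no greatest element has a full elementary extension of size $\aleph_1$ in which $I$ has a cofinal chain of type $\omega_1$.
\end{lemma}
\begin{proof}
Let $(G_\alpha)_{\alpha<\omega_1}$ be a $\diamondsuit$-sequence.
We build a continuous elementary chain $(M_\alpha)_{\alpha<\omega_1}$ whose universes are countable ordinals, together with a growing list of pairs.
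At stage $\alpha$, if $G_\alpha$ is an undefinable subset of $A^{M_\alpha}$, we add the inseparable pair $(G_\alpha,A^{M_\alpha}\setminus G_\alpha)$ to the list.
Then Lemma~\ref{lem:rubin} gives $M_{\alpha+1}$ and an upper bound $i_\alpha\in M_{\alpha+1}$ of $I^{M_\alpha}$, keeping all listed pairs inseparable.
Inseparability survives unions of elementary chains, because a formula has only finitely many parameters.
Let $M$ be the union of the chain.
The $i_\alpha$ are strictly increasing and cofinal in $I^M$.

Let $Y$ be a thread of $M$.
By $\diamondsuit$, there is a $\delta$ such that $M_\delta$ has universe $\delta$, $G_\delta=Y\cap\delta$, and $(M_\delta,Y\cap\delta)\prec(M,Y)$.
Let $y$ be the coordinate of $Y$ at $i_\delta$.
The definable set $\{\pi_{i,i_\delta}(y)\mid i\le i_\delta\}$ meets $M_\delta$ exactly in $G_\delta$.
So no pair was added at stage $\delta$, which means that $Y\cap\delta$ is definable in $M_\delta$.
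By elementarity, $Y$ is definable in $M$.
By (I3), it comes from $L$.
\end{proof}

\subsection{Removing diamond}
\begin{proposition}\label{prop:full}
Every countable model $M_0$ of $\Inv_\Sigma$ in which $I$ has no greatest element is elementarily equivalent to a full model in which $I$ has a cofinal chain of type $\omega_1$.
\end{proposition}
\begin{proof}
We use Baumgartner's treatment of trees with at most $\aleph_1$ branches \cite{Bau83}.
Expand the language by a subset $C\subseteq I$, a map $r\colon L\to C$, and a colouring.
Call $a\in A_i$ \emph{fresh} if $i\in C$ and there is no $\ell\in L$ with $r(\ell)<i$ and $p_i(\ell)=a$.
Consider the following conditions:
\begin{itemize}
\item[(a)] $C$ is an uncountable cofinal chain, and each of its elements has only countably many predecessors in $C$.
\item[(b)] $r$ is injective, and $p_{r(\ell)}(\ell)$ is fresh for every $\ell\in L$.
\item[(c)] The fresh elements are coloured with countably many colours, so that $a\in A_j$ and $\pi_{ij}(a)$ have different colours whenever $i<j$ and both are fresh.
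\end{itemize}
They can be expressed with the quantifier ``there exist uncountably many.''

We first show that a model of $\Inv_\Sigma$ satisfying (a)--(c) is as required.
By (a), countable subsets of $C$ are bounded, and $C$ has a cofinal subset of type $\omega_1$.
Suppose that a thread $(y_i)_i$ does not come from $L$.
By (c), only countably many $y_i$ are fresh; let $j\in C$ bound their indices.
Only countably many $\ell$ satisfy $r(\ell)\le j$.
Hence there is an $i>j$ in $C$ such that $y_i\ne p_i(\ell)$ for all these $\ell$.
Since $y_i$ is not fresh, $y_i=p_i(\ell)$ for some $\ell$ with $r(\ell)<i$, and necessarily $r(\ell)>j$.
Then $y_{r(\ell)}=p_{r(\ell)}(\ell)$ is fresh by (b), which contradicts the choice of $j$.

By (F3), it remains to find a model of the complete theory of $M_0$ and (a)--(c) in some forcing extension.
By (F1), we may assume $\diamondsuit$.
Take $M$ and a cofinal chain $C$ of type $\omega_1$ from Lemma~\ref{lem:diamond}, and well-order $L$ in type at most $\omega_1$.
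Recursively choose $r(\ell)\in C$ strictly above all earlier values, and so large that $p_{r(\ell)}$ distinguishes $\ell$ from all its predecessors in $L$.
Then (a) and (b) hold.

The fresh elements form a tree, in which $a$ is below $b$ if $a$ is an image of $b$.
An uncountable chain in this tree would determine a thread.
That thread would come from some $\ell\in L$, and its coordinates above $r(\ell)$ would not be fresh.
So there is no uncountable chain.
By (F2), a further ccc extension contains a colouring as in (c).
Conditions (a) and (b) remain true there because $\omega_1$ is preserved.
\end{proof}

\end{document}
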